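\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\thispagestyle{empty}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{0.5in}
\begin{center}
{\LARGE \bf Axion-Neutrino Merger with No Input Scale\\[4pt]
and an Accidental Peccei-Quinn Symmetry\\}
\vspace{1.0in}
\end{center}
\begin{abstract}
A supersymmetric $A_4$ model is constructed in which the axion is the common
phase of the fields that break the family symmetry. No mass other than the
Planck mass $M$ enters the superpotential, and no continuous global symmetry is
imposed. The $A_4$ breaking scale, the seesaw scale and the axion decay constant
$f_a$ all follow from one vacuum expectation value $v\sim\sqrt{mM}$, where $m$ is
the soft supersymmetry breaking mass. The Peccei-Quinn symmetry is an accident of
a finite group which needs no Green-Schwarz mechanism. Its explicit violation is
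shown to be of order $m^2v^{12}/M^{10}$ to all orders in perturbation theory, so
that $\theta_{\rm eff}\sim10^{-18}$ for $f_a=10^{12}$ GeV. The model solves the
$\mu$ problem, has exact $R$ parity and a stable proton, and preserves one-loop
gauge coupling unification. It fits present oscillation data with a real lepton
mixing matrix and a mass sum rule whose lightest solutions have $m_1=2$ to $3$ meV.
\end{abstract}
\newpage

\section{Introduction}

An extension of the standard model may be judged by how many open questions it
answers at once. In Ref.~\cite{ma02}, Ma combined two earlier proposals
\cite{parents} into a supersymmetric $A_4\times U(1)_{PQ}$ model with a single
input mass. It addresses (1) neutrino mass, (2) the strong CP problem \cite{pq},
(3) the hierarchy problem, (4) the origin of $R$ parity, and (5) the $\mu$
problem. Three further issues remain. (6) The input mass of about $10^{11}$ GeV
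is unexplained. (7) The neutrinos are nearly degenerate, which cosmology no
longer allows \cite{desi}. (8) The symmetry $U(1)_{PQ}$ is imposed by hand,
although operators suppressed by $M=2.4\times10^{18}$ GeV are expected to break
it \cite{quality}.

Issue (8) cannot be cured in that model by an anomaly-free phase symmetry. In the
notation of Ref.~\cite{ma02}, the superpotential contains both $\chi^2$ and
$\chi^3$, so $\chi$ and the superpotential must be neutral. Absence of a color
anomaly then makes the quark mass determinant $\chi^6(\phi_1\phi_2)^3$ neutral.
Since $\phi_1\phi_2$ and $S_1^2$ both couple to $S_2$, the term $S_1^6/M^3$ is
allowed, and it overwhelms the QCD potential of the axion.

Later work has dealt with parts of this list. Kim-Nilles models \cite{kn}
generate the axion scale from supersymmetry breaking, and discrete symmetries
can make their $U(1)_{PQ}$ accidental \cite{discrete,bm}, but they have no family
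structure. There are $A_4$ models in which the symmetry breaking fields (flavons)
carry the axion \cite{a4pq}, but they postulate a continuous symmetry. Axion
quality has also been tied, without supersymmetry, to a gauged Abelian flavor
symmetry and to proton stability \cite{recent}. The closest precedent is the
supersymmetric $A_4$ model of Bj\"orkeroth, Chun, and King \cite{bck}, where
$U(1)_{PQ}$ is accidental and terms $m^2v^n/M^{n-2}$ are excluded for $n\le7$.
That model needs explicit mass parameters and a continuous $R$ symmetry, and the
charges listed for its $Z_5'$ have a color anomaly.

In this paper all eight issues are addressed in one model, apparently for the
first time. The key step is to give every flavon the same Peccei-Quinn charge.
The alignment equations are then homogeneous and their solutions are complex
lines. Supersymmetry breaking fixes the distance along the line, and the phase is
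the axion. Equal charges also lead to a simple inequality which controls every
Planck-suppressed operator, including those containing heavy fields. The first
violation of $U(1)_{PQ}$ occurs at $n=12$.

\section{Description of Model}

The gauge group is the direct product $SU(3)_C\times SU(2)_L\times U(1)_Y$. For
$A_4$ \cite{a4} the basis with a diagonal $Z_3$ subgroup is used \cite{af}. The
singlets $\underline1_k$ and the triplet components $a_k$ have $Z_3$ charge
$k=0,1,2$, with indices understood mod 3. Two triplets form the singlets
\begin{equation}
(ab)_k=\sum_{i+j=k}a_ib_j\sim\underline1_k .
\end{equation}
Three triplets form the invariants
\begin{equation}
(abc)_s=2\sum_i a_ib_ic_i-\sum_{ijk}|\epsilon_{ijk}|\,a_ib_jc_k,\qquad
(abc)_a=\sum_{ijk}\epsilon_{ijk}\,a_ib_jc_k .
\end{equation}
With $\omega=e^{2\pi i/3}$ and $\tilde a_n=\sum_k\omega^{nk}a_k$, one has
\begin{equation}
\tilde a_n^2=\sum_k\omega^{nk}(aa)_k .
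\label{fourier}
\end{equation}
The subgroup $Z_2\times Z_2$ reverses the signs of two of the $\tilde a_n$.
CP invariance is imposed. It acts in this basis as complex conjugation
\cite{dks}, so all couplings are real.

The superfields are listed in Table 1. Besides the usual quarks, leptons and
Higgs doublets $\phi_{1,2}$, there are heavy charged leptons $E,E^c$, heavy quarks
$D_a,D_a^c$ $(a=1,2)$ of charge $\mp1/3$, and $SU(2)_L$ triplets $\Sigma$ with
$Y=0$ which anchor the seesaw \cite{type3}. The remaining fields are gauge
singlets: 12 flavon components, 11 driving fields $X,X'$, and $P$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|l|c|c|c|c|}
\hline
type & superfields & $A_4$ & $z$ & $q$ & $r$ & $R$\\
\hline
$\psi$ & $Q$ (3 families) & $\underline1_0$ & $1/2$ & $1/2$ & 1 & 1\\
 & $u^c,d^c$ (3 families) & $\underline1_0$ & $-1/2$ & & &\\
 & $e^c_0,e^c_1,e^c_2$ & $\underline1_0,\underline1_1,\underline1_2$ & $-1/2$ & & &\\
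 & $L,E,D_a$ & $\underline3$ & $1/2$ & & &\\
 & $\Sigma,E^c,D^c_a$ & $\underline3$ & $-1/2$ & & &\\
\hline
$F$ & $\phi_1,\phi_2$ & $\underline1_0$ & 0 & $-1$ & 0 & 0\\
 & $S,\chi$ & $\underline1_0,\underline3$ & 0 & & &\\
 & $\sigma$ & $\underline1_0$ & 2 & & &\\
 & $T,\rho,\zeta$ & $\underline1_0,\underline1_2,\underline3$ & 1 & & &\\
 & $\xi_0,\xi_1$ & $\underline1_0,\underline1_1$ & 1 & & &\\
\hline
$X$ & $X$ & $2\times\underline1_0+\underline1_1+\underline1_2$ & 0 & 2 & 2 & 2\\
 & $X'$ & $3\times\underline1_0+2\times\underline1_1+2\times\underline1_2$ & 2 & & &\\
\hline
$P$ & $P$ & $\underline1_0$ & 0 & 1 & 1 & 0\\
\hline
\end{tabular}
\caption{Superfields. The charges $q,r,R$ depend only on the type. The superspace
coordinate $\theta$ has $r=R=1$.}
\end{table}

The exact symmetry $G$ is finite. It is generated by $A_4$, CP, a parity under
which only $\xi_{0,1}$ are odd, and
\begin{equation}
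g_1=e^{2\pi i(q+2B/3)/12},\qquad g_2=e^{2\pi i(r-2B/3)/6},\qquad
g_3=e^{2\pi iz/4},
\end{equation}
where $B$ is baryon number. The continuous symmetries generated by $q,r,R,B$ are
not imposed. The one generated by $q$ will turn out to be $U(1)_{PQ}$.

Let $A_3,A_2,A_1$ be the sums of the charge in each exponent over left-handed
fermions. The weight is twice the Dynkin index for $A_{3,2}$, and $(6Y)^2$ for
$A_1$. The sum of $(6Y)^2$ is 720 for the fields $\psi$ and 36 for the Higgsinos.
Baryon number alone has $(A_3,A_2,A_1)=(0,3,-54)$. Hence
\begin{equation}
\begin{array}{llll}
g_1: & A_3=12, & A_2=10+2=12, & A_1=324-36=288,\\
g_2: & A_3=6, & A_2=2-2=0, & A_1=-36+36=0,\\
g_3: & A_3=0, & A_2=6-6=0, & A_1=-108.
\end{array}
\end{equation}
The three rows vanish mod 12, 6 and 4 respectively. The group $A_4$ acts with
unit determinant on each gauge representation, and the parity acts only on
singlets. Thus every gauge instanton vertex is invariant, with no Green-Schwarz
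term. The gravitational and nonlinear conditions depend on hidden or very heavy
states and, as usual, are not imposed \cite{anomaly}.

The element $g_1^{24}=e^{8\pi iB/3}$ allows $B$ to change only by multiples of 3.
Then $g_1^{12}$ requires an even number of fields $\psi$. Both elements act
trivially on all fields with vacuum expectation values. Therefore $R$ parity is
exact and the proton is stable. These are the selection rules of proton hexality
\cite{p6}.

Consider now a chiral operator with $n_\psi,n_F,n_X,n_P$ fields of the four types
and $n_W$ gauge field strengths. Its dimension is
$d=n_\psi+n_F+n_X+n_P+3n_W/2$, and
\begin{equation}
r=n_\psi+2n_X+n_P+n_W,\qquad r-q=\tfrac12n_\psi+n_F+n_W .
\label{counts}
\end{equation}
If it conserves $B$, it can appear as an $F$-term only when $q=0$ mod 12 and
$r=2$ mod 6. Both quantities in Eq.~(\ref{counts}) are nonnegative and equal to
2 mod 6, so
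\begin{equation}
r\ge2,\qquad r-q\ge2,\qquad d=(r-q)+\tfrac12(r+n_P).
\label{chiral}
\end{equation}
After $(r,r-q)=(2,2)$, the next possibilities are $(14,2)$, $(8,8)$ and $(2,14)$,
all with $d\ge9$. An operator with $B\ne0$ contains at least nine quark
superfields. Up to degree 8 the superpotential therefore contains only terms of
the types $XFF$, $\psi\psi F$ and $PPFF$. Applying the rest of $G$ gives
\begin{eqnarray}
W&=&X\,[FF]_0+X'\,[FF]_2+\frac{P^2}{M}\left[\lambda_1S^2+\lambda_2(\chi\chi)_0
+\lambda_3\sigma^2+\lambda_4\phi_1\phi_2\right]\nonumber\\
&+&f_\nu(L\Sigma)_0\phi_2+\tfrac12f_TT(\Sigma\Sigma)_0
+\tfrac12f_\rho\rho(\Sigma\Sigma)_1+\tfrac12f_\zeta(\Sigma\Sigma\zeta)_s
\nonumber\\
&+&f_e(LE^c)_0\phi_1+f_ES(EE^c)_0+f_E'(EE^c\chi)_s+f_E''(EE^c\chi)_a
+h^e_k(E\chi)_ke^c_{-k}\nonumber\\
&+&Y^u_{ij}Q_iu^c_j\phi_2+Y^d_{ij}Q_id^c_j\phi_1+h_{aj}(D_a\chi)_0d^c_j
\nonumber\\
&+&f_{ab}S(D_aD^c_b)_0+f'_{ab}(D_aD^c_b\chi)_s+f''_{ab}(D_aD^c_b\chi)_a .
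\label{W}
\end{eqnarray}
In the first two terms, each driving field multiplies an arbitrary real
combination of the bilinears in the conjugate representation, taken from
\begin{equation}
\begin{array}{c|c|c|c}
 & \underline1_0 & \underline1_1 & \underline1_2\\ \hline
{[FF]_0} & S^2,\ \sigma^2,\ (\chi\chi)_0,\ \phi_1\phi_2 & (\chi\chi)_1 & (\chi\chi)_2\\
{[FF]_2} & T^2,\ \xi_0^2,\ \sigma S,\ (\zeta\zeta)_0 &
\rho^2,\ \xi_0\xi_1,\ (\zeta\zeta)_1 & T\rho,\ \xi_1^2,\ (\zeta\zeta)_2
\end{array}
\end{equation}
No mass term is allowed. Equation~(\ref{W}) conserves $q$, whose color anomaly is
12. Its cubic part also conserves $R$.

\section{Breaking of $A_4$ and $U(1)_{PQ}$}

Set $\phi_{1,2}=0$. For generic couplings, the $F$-term equations of the 11
driving fields can be written as
\begin{equation}
\begin{array}{lll}
(\chi\chi)_0=c_1S^2, & (\chi\chi)_1=0, & (\chi\chi)_2=0,\\
\sigma^2=c_2S^2, & \sigma S=c_3T^2, &\\
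\xi_0^2=c_4T^2, & \xi_0\xi_1=c_5\rho^2, & \xi_1^2=c_6T\rho,\\
(\zeta\zeta)_0=c_7T^2, & (\zeta\zeta)_1=c_8\rho^2, & (\zeta\zeta)_2=c_9T\rho,
\end{array}
\label{align}
\end{equation}
where the $c_i$ are independent nonzero real constants. This system can be solved
completely. If $T=0$, every flavon vanishes. If $T\ne0$, the second line fixes
$S/T$ and $\sigma/T$ up to discrete choices. By Eq.~(\ref{fourier}), the first
line says that $\tilde\chi_n^2=c_1S^2$ for all $n$. Up to an $A_4$ transformation,
\begin{equation}
\chi=(\chi_0,0,0),\qquad \chi_0=\pm\sqrt{c_1}\,S ,
\label{chi}
\end{equation}
which preserves $Z_3$. The third line gives either $\rho=\xi_1=0$ or
\begin{equation}
(\rho/T)^3=c_4c_6/c_5^2 .
\end{equation}
In the second case the residual $Z_3$ can be used to make $\rho/T$ real. The last
line then reads
\begin{equation}
(\tilde\zeta_n/T)^2=c_7+\omega^nc_8(\rho/T)^2+\omega^{2n}c_9(\rho/T).
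\label{zeta}
\end{equation}
The right sides for $n=1,2$ are complex conjugates. If the one for $n=0$ is
positive, four of the eight choices of square roots make $\zeta/T$ real.
Conversely, any generic real $\zeta/T$ is obtained by choosing $c_{7,8,9}$.

The solutions are thus a finite set of complex lines through the origin. Take
$c_1<0$ and a line with $\rho\ne0$ and real $\zeta/T$. Then $\chi_0/S$ is
imaginary, so CP is broken by the fields which couple to quarks and charged
leptons. The fields which couple to $\Sigma$ share a common phase. This holds in
an open region of couplings.

All directions transverse to the line are heavy. To see this, linearize
Eq.~(\ref{align}) at fixed $T$. The second line gives
$\delta\ln\sigma=\delta\ln S=-\delta\ln\sigma$. The third gives $\delta\xi_0=0$,
$\delta\ln\xi_1=2\,\delta\ln\rho$ and $2\,\delta\ln\xi_1=\delta\ln\rho$. All these
variations vanish, and so do $\delta\tilde\chi_n$ and $\delta\tilde\zeta_n$. The
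$11\times12$ mass matrix between driving fields and flavons has rank 11.

Let $t$ be the canonically normalized coordinate along the line. The only light
singlets are $t$ and $P$, with
\begin{equation}
W_{\rm eff}=\frac{P^2}{M}\left(\lambda t^2+\lambda_\mu\phi_1\phi_2\right).
\end{equation}
Here $\lambda$ and $\lambda_\mu$ follow by substituting the solution of the
driving field equations into Eq.~(\ref{W}). This is a known Kim-Nilles
superpotential \cite{kn,bm}, but $t$ now contains the whole flavon sector. (For
flavons stabilized by soft terms without an axion, see Ref.~\cite{ckn}.) With
phases chosen so that $\lambda,A>0$, the potential including soft terms is
\begin{equation}
V=\frac{4\lambda^2}{M^2}|tP|^2\left(|t|^2+|P|^2\right)+m_t^2|t|^2+m_P^2|P|^2
-\left(\frac{A\lambda}{M}t^2P^2+{\rm h.c.}\right).
\end{equation}
For $m_t^2,m_P^2>0$ it grows at infinity and is nonnegative on both axes. It is
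negative somewhere on $t=P$ if $A^2>8(m_t^2+m_P^2)$, and its minimum then has
$tP\ne0$. For $m_t=m_P=m$ the minimum is at
\begin{equation}
|t|^2=|P|^2=v^2=\frac{M}{12\lambda}\left(A+\sqrt{A^2-12m^2}\right).
\end{equation}
The transverse flavons are displaced only by a relative amount $v^2/M^2$.

The depth of the minimum is proportional to $1/\lambda$, and $\lambda$ is
proportional to $|S/t|^2$ on every line. Equation~(\ref{zeta}) and the triangle
inequality give $\sum_k|\zeta_k|^2\ge|c_7T^2|$, so $|S/t|$ is smaller when
$\rho\ne0$. For universal soft terms the lines with $\rho\ne0$ are therefore the
deepest. They are degenerate at this order, and half of them are of the kind
chosen above.

The axion $a$ enters as $t=ve^{-ia/2v}$ and $P=ve^{ia/2v}$. Since the color
anomaly is 12, the decay constant is $v/6$. For $A=5m$,
\begin{equation}
f_a=\frac v6=\frac{2.2\times10^{10}\ {\rm GeV}}{\sqrt\lambda}
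\left(\frac{m}{10\ {\rm TeV}}\right)^{1/2},\qquad
\mu=\frac{\lambda_\mu v^2}{M}=0.72\,\frac{\lambda_\mu}{\lambda}\,m .
\end{equation}
Because $t$ is shared among 12 components, $\lambda$ is typically well below 1.
The masses of $\Sigma$, $E$ and $D$ are proportional to the same $v$.

\section{Quality of $U(1)_{PQ}$}

It is not enough to list operators made of $t$ and $P$. Heavy fields can trade
powers of $1/M$ for powers of $1/v$ \cite{bonnefoy}. For example, the
dimension-six operator $X^6$ violates $q$ and is allowed in the K\"ahler
potential. All such effects are bounded below by power counting.

The assumptions are the standard ones. Every $G$-invariant local superspace
operator is present, with a coefficient of order $1/M^n$ fixed by dimension.
Supersymmetry and $g_2$ are broken in the hidden sector only through a neutral
spurion $\kappa=m\theta^2$. Insertions of the gravitino mass are included, since
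they have the charges of $\bar D^2\kappa^\dagger$. Heavy masses are of order $v$.
Power divergences only renormalize operators already included, and are dropped.
Put $\epsilon=v/M$, and take $\epsilon^2\ll\lambda<1$, so that up to factors of
order one $\epsilon^3\le m/v\le\epsilon$. The claim is that the perturbative
axion potential satisfies
\begin{equation}
\delta V=O\!\left(m^2v^2\epsilon^{10}\right)
\label{bound}
\end{equation}
at every loop order.

Define
\begin{equation}
w=\tfrac12R-q .
\end{equation}
It equals $0,1,-1,-1$ for the types $\psi,F,X,P$. It is $1/2$ for a field
strength, $\mp1/2$ for $D_\alpha$ and $\bar D_{\dot\alpha}$, and 0 for
$\partial_\mu$ and $\kappa$. In every case $|w|$ does not exceed the mass
dimension. This is where the equal flavon charges are used. A $D$-term of
dimension $d$ has $n=d-2$ and violates $w$ by $\Delta w=w$. An $F$-term has
$n=d-3$ and $\Delta w=w-1$.

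\medskip
\noindent(1) {\it Vertices.} Every $B$-conserving vertex obeys
\begin{equation}
n\ge|\Delta w|-2\quad\mbox{($D$-terms with $q\ne0$)},\qquad
n\ge|\Delta w|\quad\mbox{(all others)}.
\label{vertex}
\end{equation}
For an $F$-term, Eqs.~(\ref{counts}) and (\ref{chiral}) give
$d+w=2(r-q)\ge4$ and $d-w=r+n_P\ge2$. Hence $|w-1|\le d-3$, as required. For a
$D$-term, $|w|\le d$ gives the first inequality.

It remains to treat a $D$-term with $q=0$. Take $w\ge0$, by conjugating if
necessary. Each factor makes a nonnegative contribution to $d-w$. If any chiral
multiplet is present, some factor has positive $q$. It is either $F^\dagger$, $X$
or $P$, each of which contributes 2, or it is a $\psi$. A $\psi$ comes with a
second $\psi$ or $\psi^\dagger$, and the pair contributes 2. If no chiral
multiplet is present, a nontrivial operator contains two field strengths, which
contribute at least 2. Thus $d-w\ge2$, and Eq.~(\ref{vertex}) is established.

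A vertex with $q\ne0$ has $|q|\ge12$, and no field has $|q|>2$. Together with
Eq.~(\ref{chiral}), this shows that such a vertex has $n\ge4$, and $n\ge9$ if
$|q|\ge24$.

\medskip
\noindent(2) {\it Effective $D$-terms.} Integrate out the heavy superfields in
the background of $t$, $P$ and $\kappa$. The renormalizable theory conserves $q$
and $R$, and these three fields have $R=0$. Consider a term of the effective
action with total charge $q\ne0$ and $n=\sum_in_i$ powers of $1/M$. Let $k$ be the
total dimension carried by its derivatives and by light fields other than the
background values of $t$ and $P$. In the vacuum energy each such unit costs $m/v$.
This is because the auxiliary components of $\kappa$, $t/v$ and $P/v$ are of order
$m$, as are all light masses. Only these factors carry $R$, so the term has
$|R|\le2k$.

For a $D$-term, charge conservation reads $\sum_i\Delta w_i=R/2-q$. If the graph
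has a single $q$-violating vertex, Eq.~(\ref{vertex}) gives $n\ge|q|-k-2$, i.e.
\begin{equation}
n+k\ge10 .
\label{nk}
\end{equation}
If it has several, then $n\ge12$, unless there are exactly two with $|q_i|=12$.
In that case $|q|=24$ and $n+k\ge20$. So Eq.~(\ref{nk}) always holds. The
integral $\int d^4\theta$ supplies $m^2$, and the term contributes
$m^2v^2\epsilon^n(m/v)^k\le m^2v^2\epsilon^{10}$.

\medskip
\noindent(3) {\it Effective $F$-terms.} By the nonrenormalization theorem
\cite{nr}, these are built only from $F$-term vertices. Equation~(\ref{vertex})
then gives $n\ge|R/2-1-q|\ge11-k$. The contribution is
$mv^3\epsilon^n(m/v)^k$, which satisfies Eq.~(\ref{bound}) if $k\ge1$.

If $k=0$, the term is $t^jP^l/M^{j+l-3}$ with $q=l-j$. No heavy propagator depends
on $P$, so $l\ge0$, and $g_2$ then requires $l\ge2$. For $q>0$ the inequality
above gives $n\ge13$. For $q<0$ one has $j\ge l+12$, so again $n\ge13$. The
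contribution $mv^3\epsilon^{13}$ is within the bound.

\medskip
\noindent(4) {\it Baryon number violation.} A vertex with $B\ne0$ has $n\ge6$, and
a vacuum graph needs at least two of them. Such a graph has $n\ge12$ and contains
quark loops, so it is also within the bound. This completes the derivation of
Eq.~(\ref{bound}).

\medskip
The bound is attained by the $D$-term $(SP^\dagger)^6/M^{10}$. No additional
anomaly-free phase symmetry can remove this term. Indeed, such a symmetry must
transform the quark mass determinant $S^6(\phi_1\phi_2)^3$ like $W^3$, and
$\phi_1\phi_2$ transforms like $W/P^2$.

Dividing Eq.~(\ref{bound}) by the QCD susceptibility $(75.5\ {\rm MeV})^4$
\cite{precise} gives, up to coefficients of order one,
\begin{equation}
\theta_{\rm eff}\sim10^{-18}\left(\frac{m}{10\ {\rm TeV}}\right)^2
\left(\frac{f_a}{10^{12}\ {\rm GeV}}\right)^{12}.
\end{equation}
This is below $10^{-10}$ for $f_a$ up to about $4\times10^{12}$ GeV. For
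$v^2\sim mM$, the suppression equals that of a superpotential term of degree 14.
Degree 12 is the benchmark for high quality adopted in Ref.~\cite{bm} for models
with two singlets and no family symmetry.

\section{Quark and Lepton Mass Matrices}

The charged leptons couple only to $S$ and $\chi$, which preserve $Z_3$. Their
mass matrix is therefore diagonal in $k$. As in Ref.~\cite{ma02}, the light masses
come from a Dirac seesaw,
\begin{equation}
m^\ell_k=\frac{|f_e\langle\phi_1\rangle\,h^e_k\chi_0|}
{\sqrt{|h^e_k\chi_0|^2+|M_k|^2}},
\end{equation}
where $M_k$ is the mass term of $E_kE^c_{-k}$. The three $h^e_k$ are independent
and fit the three masses. The phases of $M_k$ are absorbed by the singlet
leptons. Let $(L_0,L_1,L_2)=(L_e,L_\mu,L_\tau)$.

The quark mixing phase arises at tree level by the mechanism of Ref.~\cite{bbp}.
The $Z_3$-neutral components of $D_a,D^c_b$ have the mass matrix
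$M_D=fS+2f'\chi_0$. Since $\chi_0/S$ is imaginary, this is an arbitrary complex
$2\times2$ matrix. The light states satisfy $D^c=-Cd^c$ with
$C=\chi_0M_D^{-1}h$. Their Yukawa matrix times its adjoint is
\begin{equation}
H=Y^d(1+C^\dagger C)^{-1}Y^{dT}.
\end{equation}
Any positive Hermitian $H$ can be obtained. Write ${\rm Re}\,H=Y_1Y_1^T$ with
$Y_1$ real. Multiplying $Y_1$ by a rotation, one may arrange that
$Y_1^{-1}H(Y_1^T)^{-1}={\rm diag}(K,1)$, where $K$ is a positive $2\times2$ matrix
of trace 2. Then choose $Y^d=Y_1\,{\rm diag}(\sqrt2,\sqrt2,1)$ and
$C^\dagger C={\rm diag}(2K^{-1}-1,0)$, which is possible because $2K^{-1}-1>0$.
With $Y^u$ diagonal, the observed quark masses and mixing are reproduced.

Integrating out $\Sigma$ gives the inverse of the neutrino mass matrix in the
basis $(e,\mu,\tau)$,
\begin{equation}
{\cal M}_\nu^{-1}=
\begin{pmatrix}
x+2z_0 & -z_1 & y-z_2\\
-z_1 & y+2z_2 & x-z_0\\
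y-z_2 & x-z_0 & 2z_1
\end{pmatrix},\qquad
(x,y,z_k)\propto\frac{(f_TT,\ f_\rho\rho,\ f_\zeta\zeta_k)}
{f_\nu^2\langle\phi_2\rangle^2}.
\label{Mnu}
\end{equation}
By Section 3 the five parameters are real, apart from an unobservable common
phase, and are otherwise free. Equation~(\ref{Mnu}) is thus the general real
symmetric matrix satisfying
\begin{equation}
({\cal M}_\nu^{-1})_{\tau\tau}+2({\cal M}_\nu^{-1})_{e\mu}=0 .
\end{equation}
The mixing matrix $U$ is real, so $\delta=0$ or $\pi$ and the Majorana phases
reduce to signs $\eta_i$. Allowing for the sign convention of the muon field,
\begin{equation}
\sum_{i=1}^3\frac{\eta_iC_i^\pm}{m_i}=0,\qquad
C_i^\pm=U_{\tau i}^2\pm2U_{ei}U_{\mu i}.
\label{sumrule}
\end{equation}
Inverse mass sum rules are familiar in $A_4$ seesaw models \cite{af,br}. This one
holds for arbitrary mixing angles. It is a tree-level relation at the scale $v$.
Running with the $\tau$ Yukawa coupling keeps $U$ real, and rescales the $\tau$
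row and column by about $10^{-3}$ for $\tan\beta=10$.

Two current global fits prefer normal ordering. They give
$\delta=207^{+24}_{-38}$ degrees \cite{nufit} and $\delta=194^{+22}_{-20}$ degrees
\cite{valencia}, so $\delta=\pi$ is within $1\sigma$ of both. Take $\delta=\pi$
and the central values of Ref.~\cite{nufit},
\begin{gather}
\sin^2\theta_{12}=0.3039,\quad \sin^2\theta_{13}=0.0224,\quad
\sin^2\theta_{23}=0.480,\nonumber\\
\Delta m^2_{21}=74.51\ {\rm meV}^2,\quad \Delta m^2_{31}=2514\ {\rm meV}^2 .
\end{gather}
Then
\begin{equation}
C^+=(-0.290,\ 0.987,\ 0.303),\qquad C^-=(0.736,\ -0.449,\ 0.713).
\end{equation}
Put $\eta_1=1$. Since $m_1<m_2<m_3$, the first choice requires $\eta_2=1$, and
the second requires $\eta_2=-\eta_3=1$. Each of these three cases has one root. In
meV they are
\begin{equation}
\begin{array}{cc|ccc|cc}
 & \eta_3 & m_1 & m_2 & m_3 & \sum m_i & m_{ee}\\ \hline
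C^+ & + & 2.5 & 9.0 & 50.2 & 61.7 & 5.5\\
C^+ & - & 2.8 & 9.1 & 50.2 & 62.1 & 3.5\\
C^- & - & 24.4 & 25.9 & 55.8 & 106 & 23
\end{array}
\end{equation}
where $m_{ee}$ is the effective mass in neutrinoless double beta decay. The first
row corresponds to
\begin{equation}
(x,y,z_0,z_1,z_2)=(0.0438,\ 0.1133,\ 0.1306,\ 0.0645,\ -0.0085)\ {\rm meV}^{-1}.
\end{equation}
All $\tilde z_n$ are nonzero, as Section 3 requires. Raising $\sin^2\theta_{23}$
to 0.546, the best fit of Ref.~\cite{valencia}, lowers $m_1$ in the first two rows
to 1.9 and 2.0 meV. Assigning $e,\mu,\tau$ differently to the $L_k$ permutes the
flavors in Eq.~(\ref{sumrule}). At the central values above, the other two sum
rules require $m_1>6$ meV.

The cosmological limit on $\sum m_i$ is about 60 meV in $\Lambda$CDM and 166 meV
with evolving dark energy \cite{desi}. It favors the first two rows, which lie
only 3 meV above the minimum allowed by oscillations.

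\section{Particle Spectrum}

Beyond the minimal supersymmetric standard model, the spectrum is as follows.

\noindent(1) The axion, with mass $5.7\ \mu{\rm eV}\,(10^{12}\ {\rm GeV}/f_a)$
\cite{precise}. The electromagnetic anomaly of $q$ receives $8,-2,2,3,3$ from
ordinary fermions, Higgsinos, $D$, $E$ and $\Sigma$. Hence $E/N=14/6=7/3$, and the
photon coupling is proportional to $E/N-1.92=0.41$. All quarks and leptons have
the same $q$, so the axion has no flavor-changing couplings at tree level.

\noindent(2) Three real scalars and two Majorana fermions from $t$ and $P$, with
masses of order $m$.

\noindent(3) Eleven massive pairs of flavons and driving fields at the scale $v$.

\noindent(4) The multiplets $D$, $E$ and $\Sigma$, also at the scale $v$. They
shift the one-loop beta function coefficients by
\begin{equation}
\Delta b_3=6,\qquad \Delta b_2=3\times2=6,\qquad
\Delta b_1=6\times\tfrac25+3\times\tfrac65=6 .
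\end{equation}
The shifts are equal although the fields do not fill $SU(5)$ multiplets; for such
sets see Ref.~\cite{magic}. One-loop unification is thus preserved, up to
thresholds. For heavy masses of $10^{11}$ GeV, the unified $\alpha^{-1}$ is about
13, and the one-loop couplings stay finite up to $M$.

\section{Conclusion}

The axion-neutrino merger has been realized with no input scale and no imposed
continuous global symmetry. One flat direction breaks $A_4$ and $U(1)_{PQ}$, and
supersymmetry breaking places it near $\sqrt{mM}$. A finite group free of gauge
instanton anomalies suppresses the axion potential to order $m^2v^{12}/M^{10}$ in
all of perturbation theory. The same group makes $R$ parity exact, stabilizes the
proton and keeps $\mu$ of order $m$.

The price is a larger singlet sector and a larger discrete group. The hierarchy of
charged fermion masses is fitted rather than explained, and the flavor structure
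of the soft terms is not addressed. To avoid domain walls, the symmetries must be
broken during inflation and not restored. The model predicts $E/N=7/3$ and a
nonzero lightest neutrino mass fixed by Eq.~(\ref{sumrule}). It would be ruled out
by the discovery of CP violation in neutrino oscillations.

\end{document}
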